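\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title[Twisting the Sweedler powers of integrals]{A short proof of the twisting formula for the Sweedler powers of integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_n$ and $P_n^J$ be the $n$-th Sweedler power maps of a Hopf algebra $A$ and of its twist $A^J$. Wang, Liu and Li expressed $P_n^J(\Lambda)$ in terms of $P_n(\Lambda)$ when $A$ is finite-dimensional and $\Lambda$ is a left integral. We give a short proof of their theorem. It rests on the identity
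$P_n^J(a)=J^{-(1)}P_n(J^{(1)}aJ^{-(2)})J^{(2)}$,
which for positive $n$ is a reformulation of a lemma of Kashina, Montgomery and Ng. We derive this identity for all integers $n$ at once, in any dimension, by a four-line computation that uses the twist equation once. The gauge invariance of the indicators $\nu_n(A)$, $n\in\mathbb Z$, also follows, with no use of integrals.
\end{abstract}
\maketitle

\section{\bf Introduction}

Two finite-dimensional Hopf algebras are called gauge equivalent when their representation categories are tensor equivalent. This happens exactly when one of them is isomorphic to a twist of the other (see \cite[Theorem 2.2]{NS}). Twists are hard to classify, so in practice one separates Hopf algebras by gauge invariants, that is, by quantities which depend only on the gauge equivalence class. The Sweedler power maps $P_n$ supply many of these, among them the Frobenius--Schur indicators \cite{NS} and the indicators $\nu_n(A)$ of \cite{KMN,Sh}.

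Let $A$ be a finite-dimensional Hopf algebra with a nonzero left integral $\Lambda$ and a normalized twist $J$. The main theorem of Wang, Liu and Li \cite[Theorem 3.4]{WLL} states that
\begin{equation}\label{intro1}
P_n^J(\Lambda)=TP_n(\Lambda)=Q_J^{-1}P_n(\Lambda)S(R)Q_J\quad\text{for }n\in\mathbb Z,
\end{equation}
where $T$, $R$ and $Q_J$ are explicit invertible elements independent of $n$. They deduce from it that homogeneous polynomial relations among the $P_n(\Lambda)$ are gauge invariants; see \cite{WL} for a recent further application. Their proof computes $(\id\otimes P^J_{n-1})\Delta^J(\Lambda)$ by induction on $n\geq2$, and calls for a parallel computation when $n\leq-2$ \cite[Lemma 3.3]{WLL}. It draws on two identities for $\Delta(\Lambda)$ and on several identities for $Q_J$ and its coproduct from \cite{AEGN}.

The aim of this note is to prove (\ref{intro1}) more simply, by bringing in the integral only at the last step. We show that
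\begin{equation}\label{intro2}
P_n^J(a)=J^{-(1)}P_n\big(J^{(1)}aJ^{-(2)}\big)J^{(2)}\quad\text{for }a\in A,\ n\in\mathbb Z
\end{equation}
(see Proposition \ref{key}). An integral absorbs the two inner factors, and what remains is $TP_n(\Lambda)$. The second expression in (\ref{intro1}) takes a few more lines (see Theorem \ref{main}).

The closest earlier result is \cite[Lemma 2.5]{KMN}, due to Kashina, Montgomery and Ng. For $n\geq1$ and finite-dimensional $A$ it is equivalent to (\ref{intro2}), so that case of the identity belongs to them (see Remark \ref{credit}). It is proved there by constructing iterated twists in $A^{\otimes n}$, establishing two identities for them by induction, and applying a cancellation lemma from \cite{NS}. Iterated twists are also the main tool of the recent work \cite{CNW}. We contribute the observation that (\ref{intro2}) yields (\ref{intro1}), and a direct proof of (\ref{intro2}): its right-hand side satisfies the recursion that defines $P_n^J$. This proof needs no iterated twists, no formula for $\Delta(\Lambda)$ or $\Delta(Q_J)$, and no distinction between positive and negative $n$.

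Section 2 fixes notation. Section 3 contains the whole proof of (\ref{intro2}) and (\ref{intro1}). In Section 4 we read off two further invariance statements from (\ref{intro2}).

\section{\bf Preliminaries}

Let $A$ be a Hopf algebra over an arbitrary field $\kk$, with counit $\varepsilon$, antipode $S$ and coproduct $\Delta(a)=a_{(1)}\otimes a_{(2)}$. Its dimension may be infinite unless we say otherwise. For a coalgebra $C$, the space $\Hom(C,A)$ is an algebra under the convolution $(f*g)(c)=f(c_{(1)})g(c_{(2)})$. In $\Hom(A,A)$ the identity map has inverse $S$, and the Sweedler power maps are its powers $P_n=\id^{*n}$, $n\in\mathbb Z$. Because $\id$ is invertible, they form the \emph{only} family of linear maps such that
\begin{equation}\label{rec}
P_0(a)=\varepsilon(a)1,\qquad P_{n+1}(a)=a_{(1)}P_n(a_{(2)})\quad\text{for all }a\in A,\ n\in\mathbb Z.
\end{equation}

An invertible $J\in A\otimes A$ is a normalized twist if $(\varepsilon\otimes\id)(J)=(\id\otimes\varepsilon)(J)=1$ and
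$$(\Delta\otimes\id)(J)(J\otimes1)=(\id\otimes\Delta)(J)(1\otimes J).$$
We use this equation in the form $(\id\otimes\Delta)(J^{-1})(\Delta\otimes\id)(J)=(1\otimes J)(J^{-1}\otimes1)$. With $J=J^{(1)}\otimes J^{(2)}$ and $J^{-1}=J^{-(1)}\otimes J^{-(2)}$, sums being suppressed, it reads
\begin{equation}\label{twist}
J^{-(1)}J^{(1)}_{(1)}\otimes J^{-(2)}_{(1)}J^{(1)}_{(2)}\otimes J^{-(2)}_{(2)}J^{(2)}
=J^{-(1)}\otimes J^{(1)}J^{-(2)}\otimes J^{(2)}.
\end{equation}

The twisted Hopf algebra $A^J$ is the algebra $A$ with counit $\varepsilon$, coproduct $\Delta^J(a)=J^{-1}\Delta(a)J$ and antipode $S^J(a)=Q_J^{-1}S(a)Q_J$, where
$$Q_J=S(J^{(1)})J^{(2)},\qquad Q_J^{-1}=J^{-(1)}S(J^{-(2)})$$
(see, e.g., \cite{AEGN}). We write $P_n^J$ for its Sweedler power maps and put $\Delta^J(a)=a_{\langle1\rangle}\otimes a_{\langle2\rangle}$. The definition of $\Delta^J$ then says that
\begin{equation}\label{cop}
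J^{-(1)}a_{(1)}\otimes J^{-(2)}a_{(2)}=a_{\langle1\rangle}J^{-(1)}\otimes a_{\langle2\rangle}J^{-(2)}.
\end{equation}

When $A$ is finite-dimensional, a nonzero left integral $\Lambda\in A$ and the distinguished group-like element $\alpha\in A^*$ satisfy, by definition,
\begin{equation}\label{int}
a\Lambda=\varepsilon(a)\Lambda,\qquad \Lambda a=\alpha(a)\Lambda\quad\text{for }a\in A,
\end{equation}
and $A$ is unimodular if $\alpha=\varepsilon$. No other property of integrals will be needed.

\section{\bf The Sweedler power maps under twisting}

We first compare $P_n^J$ with $P_n$ on all of $A$, and then specialize to an integral. The starting point is the Hopf algebra form of the group identity $b(ab)^n=(ba)^nb$.

\begin{lem}\label{shift}
Let $A$ be a Hopf algebra. For all $a,b\in A$ and $n\in\mathbb Z$,
$$b_{(1)}P_n(ab_{(2)})=P_n(b_{(1)}a)b_{(2)}.$$
\end{lem}

\begin{proof}
Define $f,g,v\in\Hom(A\otimes A,A)$ by
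$$f(a\otimes b)=ab,\qquad g(a\otimes b)=ba,\qquad v(a\otimes b)=\varepsilon(a)b.$$
Since $f$ and $g$ are coalgebra maps, they are convolution invertible, with $f^{*n}=P_n\circ f$ and $g^{*n}=P_n\circ g$. Both $v*f$ and $g*v$ send $a\otimes b$ to $b_{(1)}ab_{(2)}$. Hence $v*f^{*n}=g^{*n}*v$ for every $n\in\mathbb Z$, which is the assertion.
\end{proof}

\begin{prop}\label{key}
Let $A$ be a Hopf algebra and $J$ a normalized twist of $A$. For all $a\in A$ and $n\in\mathbb Z$,
$$P_n^J(a)=J^{-(1)}P_n\big(J^{(1)}aJ^{-(2)}\big)J^{(2)}.$$
\end{prop}

\begin{proof}
Call the right-hand side $F_n(a)$. Since $J$ is normalized, $F_0(a)=\varepsilon(a)1$. For every $n\in\mathbb Z$,
\begin{align*}
F_{n+1}(a)
&=J^{-(1)}J^{(1)}_{(1)}a_{(1)}J^{-(2)}_{(1)}\,P_n\big(J^{(1)}_{(2)}a_{(2)}J^{-(2)}_{(2)}\big)\,J^{(2)}
&&\text{by (\ref{rec})}\\
&=J^{-(1)}J^{(1)}_{(1)}a_{(1)}\,P_n\big(J^{-(2)}_{(1)}J^{(1)}_{(2)}a_{(2)}\big)\,J^{-(2)}_{(2)}J^{(2)}
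&&\text{by Lemma \ref{shift}}\\
&=J^{-(1)}a_{(1)}\,P_n\big(J^{(1)}J^{-(2)}a_{(2)}\big)\,J^{(2)}
&&\text{by (\ref{twist})}\\
&=a_{\langle1\rangle}F_n(a_{\langle2\rangle})
&&\text{by (\ref{cop}).}
\end{align*}
So the maps $F_n$ satisfy (\ref{rec}) for the Hopf algebra $A^J$, and therefore $F_n=P_n^J$.
\end{proof}

We can now prove the theorem of Wang, Liu and Li.

\begin{thm}[{\cite[Theorem 3.4]{WLL}}]\label{main}
Suppose that $A$ is a finite-dimensional Hopf algebra over $\kk$, that $\Lambda\in A$ is a nonzero left integral, and that $J$ is a normalized twist of $A$. Put $T=J^{-(1)}\alpha(J^{-(2)})$ and $R=\alpha(J^{-(1)})J^{-(2)}$. Then for every $n\in\mathbb Z$:
\begin{enumerate}
\item $P_n^J(\Lambda)=TP_n(\Lambda)$;
\item $P_n^J(\Lambda)=Q_J^{-1}P_n(\Lambda)S(R)Q_J$.
\end{enumerate}
In particular, $P_n^J(\Lambda)=P_n(\Lambda)$ when $A$ is unimodular.
\end{thm}

\begin{proof}
Write $p=P_n(\Lambda)$.

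(1) By Proposition \ref{key} and (\ref{int}),
$$P_n^J(\Lambda)=J^{-(1)}\alpha(J^{-(2)})\,p\,\varepsilon(J^{(1)})J^{(2)}=Tp.$$
If $\alpha=\varepsilon$, then $T=1$, which gives the last assertion.

(2) Lemma \ref{shift} with $a=\Lambda$ gives $pb=b_{(1)}\alpha(b_{(2)})p$ for $b\in A$. Consequently
\begin{gather}
S(b_{(1)})\,p\,b_{(2)}=S(b_{(1)})b_{(2)}\alpha(b_{(3)})\,p=\alpha(b)p,\label{ad}\\
S(b)\,p=S(b_{(1)})\,p\,b_{(2)}S(b_{(3)})=p\,\alpha(b_{(1)})S(b_{(2)}).\label{Sp}
\end{gather}
Apply the map $x\otimes y\otimes z\mapsto xS(y)pz$ to (\ref{twist}). By the antipode axiom and (\ref{ad}), the left-hand side becomes $Tp$. Thus
$$Tp=Q_J^{-1}S(J^{(1)})\,p\,J^{(2)}=Q_J^{-1}p\,\alpha(J^{(1)}_{(1)})S(J^{(1)}_{(2)})J^{(2)},$$
the second equality by (\ref{Sp}). Applying instead $x\otimes y\otimes z\mapsto\alpha(x)S(y)z$ to (\ref{twist}) gives
\begin{equation}\label{SRQ}
\alpha(J^{(1)}_{(1)})S(J^{(1)}_{(2)})J^{(2)}=S(R)Q_J.
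\end{equation}
Hence $Tp=Q_J^{-1}pS(R)Q_J$, and (2) follows from (1).
\end{proof}

\begin{rem}\label{credit}
Several of the statements above have antecedents, although the proofs do not rely on them.

(1) Applied to the Hopf algebra $A^J$ and the element $J$, which twists it back to $A$ in the convention of \cite{KMN}, the formula of \cite[Lemma 2.5]{KMN} becomes
$$P^J_{n+1}(a)=J^{-(1)}P_n\big(J^{(1)}a_{\langle1\rangle}J^{-(2)}\big)J^{(2)}a_{\langle2\rangle}\quad\text{for }n\geq1.$$
Cancelling the convolution factor $\id$ on the right gives Proposition \ref{key} for $n\geq1$ and finite-dimensional $A$.

(2) The case $a=\Lambda$ of Lemma \ref{shift} is equivalent to \cite[Proposition 3.1]{WLL}, whose proof regroups alternating products in the same way, separately for each sign of $n$. Equation (\ref{SRQ}) is a special case of an identity from \cite[Lemma 2.4]{AEGN}.
\end{rem}

\section{\bf Applications to gauge invariants}

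Since Proposition \ref{key} holds on all of $A$, it also controls invariants that involve the whole map $P_n$. We give two instances. For finite-dimensional $A$, each is a gauge invariant by the characterization of gauge equivalence recalled in the introduction.

\begin{cor}\label{lin}
Let $A$ be a Hopf algebra with a normalized twist $J$, and let $c_n\in\kk$, $n\in\mathbb Z$, be almost all zero. Then $\sum_nc_nP_n=0$ if and only if $\sum_nc_nP_n^J=0$.
\end{cor}

\begin{proof}
By Proposition \ref{key}, $P_n^J$ is the image of $P_n$ under a linear operator on $\Hom(A,A)$ that does not depend on $n$. This gives one implication. The other follows because $J^{-1}$ is a normalized twist of $A^J$ and $(A^J)^{J^{-1}}=A$.
\end{proof}

For finite-dimensional $A$ and the relation $P_n=P_0$, this is the twist invariance of Kashina's exponent, which K. Li \cite[Proposition 2.5]{Li} deduced from \cite[Lemma 2.5]{KMN}.

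The indicators of a finite-dimensional Hopf algebra are the scalars $\nu_n(A)=\tr(S\circ P_{n-1})$. Their invariance is due to Kashina, Montgomery and Ng for $n\geq1$ \cite[Theorem 2.2]{KMN} and to Shimizu for $n\leq0$ \cite[Theorem 3.10]{Sh}. Both ranges are treated together in \cite[Section 5]{WLL} by determining a right integral of $(A^J)^*$. In the proof below, cyclicity of the trace takes the place of integrals.

\begin{cor}
Let $A$ be a finite-dimensional Hopf algebra with a normalized twist $J$. Then $\nu_n(A^J)=\nu_n(A)$ for every $n\in\mathbb Z$.
\end{cor}

\begin{proof}
Put $f=S\circ P_{n-1}$. By Proposition \ref{key},
$$(S^J\circ P^J_{n-1})(a)=Q_J^{-1}S(J^{(2)})\,f\big(J^{(1)}aJ^{-(2)}\big)\,S(J^{-(1)})Q_J.$$
By cyclicity, applied to each summand, this operator has the same trace as
$$a\longmapsto f\big(J^{(1)}Q_J^{-1}S(J^{(2)})\;a\;S(J^{-(1)})Q_JJ^{-(2)}\big).$$
The latter operator is $f$, because
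\begin{gather*}
J^{(1)}Q_J^{-1}S(J^{(2)})=J^{(1)}J^{-(1)}S(J^{(2)}J^{-(2)})=1,\\
S(J^{-(1)})Q_JJ^{-(2)}=S(J^{(1)}J^{-(1)})J^{(2)}J^{-(2)}=1.\qedhere
\end{gather*}
\end{proof}

\end{document}
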